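\documentclass{amsart}

\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\bF}{\mathscr{P}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[A pathwise proof of the maximal inequality]
{A pathwise proof of the maximal inequality for stochastic convolutions
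in $2$-smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of van Neerven and Veraar that
stochastic convolutions with a $C_0$-evolution family of contractions on a
$(2,D)$-smooth Banach space have continuous paths and satisfy a Burkholder
type maximal inequality for all $0<p<\infty$. An elementary inequality for
finite sequences of vectors reduces the problem to the
Burkholder--Davis--Gundy inequality for real-valued martingales. For
$2\le p<\infty$ the argument improves the constant from $10D\sqrt p$ to
$2D+8\sqrt p$, which has the optimal order in $p$ and $D$ jointly.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stochastic convolution
\begin{equation}\label{eq:u}
 u_t:=\int_0^t S(t,s)g_s\ud W_s,\qquad t\in[0,T],
\end{equation}
where $(S(t,s))_{0\le s\le t\le T}$ is a $C_0$-evolution family on a Banach
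space $X$, $W$ is a Brownian motion, and $g$ is progressively measurable. If
$S$ is generated by operators $A(t)$, then $u$ is the mild solution of
$\mathrm{d}u_t=A(t)u_t\ud t+g_t\ud W_t$ with $u_0=0$. One would like to know
that $u$ has continuous paths, and to bound the moments of
\[
 u^\star:=\sup_{t\in[0,T]}\|u_t\|
\]
by those of the $L^2(0,T)$-norm of $g$. The difficulty is that $u$ need not
be a martingale. Some hypothesis on $S$ is necessary, since Veraar and van
Winden \cite{VW} have shown that both properties can fail for an analytic
semigroup on a Hilbert space.

The classical hypothesis is contractivity. In Hilbert spaces the subject goes
back to Kotelenez \cite{Kot}, and for contraction semigroups Hausenblas and
Seidler \cite{HS} found a very short proof by unitary dilation. Contraction
semigroups on $2$-smooth spaces were treated by van Neerven and Zhu \cite{NZ}
with a version of It\^o's formula. Their $L^p$-constant does not have the
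optimal order $O(\sqrt p)$, which Seidler \cite{Sei} had obtained for
$S\equiv I$ from the Burkholder--Rosenthal inequality of Pinelis \cite{Pin}.
The general result is due to van Neerven and Veraar
\cite[Theorem 4.1]{NV22}. It covers all $C_0$-evolution families of
contractions on $(2,D)$-smooth spaces and all $0<p<\infty$, with constant
$10D\sqrt p$ for $p\ge2$.

We know of two routes to a constant of this order. The one in \cite{NV22}
starts from a supermartingale built from $\cosh\|\cdot\|$, deduces a tail
bound, a good-$\la$ inequality, and a Burkholder--Rosenthal inequality with
predictable contractions, and then passes to continuous time. Cox and van
Winden \cite{CW} derive a good-$\la$ inequality directly in continuous time.
They take as given the continuity of the paths and the Gaussian tail estimate
of \cite[Theorem 5.6]{NV20}, which rests on a variant of It\^o's formula in
$X$ and requires additional assumptions on the evolution family.

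Our purpose is twofold:
\begin{itemize}
\item to prove the full theorem of \cite{NV22} without tail estimates,
good-$\la$ inequalities, or It\^o's formula in $X$;
\item to show that $D$ and $\sqrt p$ enter the constant additively.
\end{itemize}
For a real Brownian motion the result reads as follows. The version for
cylindrical Brownian motions is Theorem \ref{thm:conv}.

\begin{theorem}\label{thm:main}
Suppose that $X$ is $(2,D)$-smooth, that $S$ is a $C_0$-evolution family of
contractions on $X$, and that $g$ is progressively measurable with paths in
$L^2(0,T;X)$. Then the process \eqref{eq:u} has a continuous modification,
and for $0<p<\infty$,
\[
 \E(u^\star)^p\le C_{p,D}^p\,
 \E\Bigl(\int_0^T\|g_t\|^2\ud t\Bigr)^{p/2}
\]
with $C_{p,D}$ depending only on $p$ and $D$. If $p\ge2$, one can take
$C_{p,D}=2D+8\sqrt p$, which is less than $10D\sqrt p$.
\end{theorem}

The idea is to follow the norm of the process only from the last time at
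which it was below a level $\la$. Above that level the norm has second order
error at most $D^2/\la$, so it grows no faster than a real-valued martingale
plus $D^2/\la$ times the quadratic variation. This martingale does not depend
on $\la$, and therefore $\la$ can be optimised separately for each path. The
outcome is the deterministic Theorem \ref{thm:path}, in which the
contractions cost nothing.

Deducing martingale inequalities from deterministic ones is an established
method; see Beiglb\"ock and Siorpaes \cite{BS} for the scalar case. Closest
to Theorem \ref{thm:path} are the results of Rakhlin and Sridharan
\cite[Section 2]{RS} and of Cutkosky and Mehta \cite[Appendix C]{CM}. Both
bound the norm of a sum in a smooth space by a real-valued martingale
transform plus a square function, using constructions from online learning.
In \cite{RS} this is used to lift the scalar Burkholder--Davis--Gundy
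inequality to $2$-smooth spaces, with an additive constant. These results
concern sums without contractions. We use instead a last exit argument of the
kind familiar from reflected random walks. Time discretisation is the method
of \cite{Kot,NV22}, and the integrands in Step 1 of our main proof are
modelled on the splitting scheme of \cite{NV22}. The other results of
\cite{NV22}, including its Burkholder--Rosenthal inequality, are neither used
nor reproved here.

\section{Preliminaries}

All vector spaces are real. We fix a probability space $(\Om,\F,\P)$ with a
filtration $(\F_t)_{t\in[0,T]}$ such that $\F_0$ contains the null sets, and
write $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$ for $0<p<\infty$.

\subsection{$2$-Smooth Banach spaces}

Let $D\ge1$. A Banach space $X$ is \emph{$(2,D)$-smooth} if
\begin{equation}\label{eq:smooth}
 \|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2,\qquad x,y\in X.
\end{equation}
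For $x\ne0$ choose $J(x)\in X^*$ of norm one with $\lb x,J(x)\rb=\|x\|$, and
put $J(0):=0$. The following standard estimate is all that we need from the
geometry of $X$.

\begin{lemma}\label{lem:smooth}
If $X$ is $(2,D)$-smooth, then for all $x,y\in X$ with $x\neq0$,
\[
 0\le\|x+y\|-\|x\|-\lb y,J(x)\rb\le\frac{D^2\|y\|^2}{\|x\|}.
\]
\end{lemma}

\begin{proof}
We have $\|x\pm y\|\ge\lb x\pm y,J(x)\rb=\|x\|\pm\lb y,J(x)\rb$. The plus
sign gives the lower bound. Adding the two inequalities
$2\|x\|\|x\pm y\|\le\|x\|^2+\|x\pm y\|^2$ and using \eqref{eq:smooth}, we get
\[
 \|x+y\|+\|x-y\|\le2\|x\|+D^2\|y\|^2/\|x\|.
\]
Now subtract $\|x-y\|\ge\|x\|-\lb y,J(x)\rb$.
\end{proof}

In particular, $\lb y,J(x)\rb=\lim_{n\to\infty}n(\|x+y/n\|-\|x\|)$ for
$x\ne0$. Hence $\lb\eta,J(\xi)\rb$ is $\F_t$-measurable whenever $\xi$ and
$\eta$ are strongly $\F_t$-measurable.

\subsection{Stochastic integration}

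Let $H$ be a Hilbert space and let $W$ be an $H$-cylindrical Brownian motion
with respect to $(\F_t)_{t\in[0,T]}$. Thus $W$ is adapted, its increments
after time $t$ are independent of $\F_t$, and orthonormal vectors $h_i$ give
independent standard Brownian motions $(W_th_i)_{t\in[0,T]}$, which we take
to be continuous. The space $\gamma(H,X)$ is the completion of the finite
rank operators in the norm
\[
 \Bigl\|\sum_{i=1}^m h_i\otimes x_i\Bigr\|_{\gamma(H,X)}^2
 :=\E\Bigl\|\sum_{i=1}^m\gamma_ix_i\Bigr\|^2,
\]
where the $h_i$ are orthonormal and the $\gamma_i$ are independent standard
Gaussian variables. This norm dominates the operator norm and does not
increase under composition with a contraction on $X$. For a
$\gamma(H,X)$-valued process $g$ we put
\[
 Q(g):=\Bigl(\int_0^T\|g_t\|_{\gamma(H,X)}^2\ud t\Bigr)^{1/2},\qquad
 q(g):=\Bigl(\int_0^T\|g_t\|_{\calL(H,X)}^2\ud t\Bigr)^{1/2},
\]
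so that $q(g)\le Q(g)$. For $0\le p<\infty$ we write $L^p_\bF$ for the space
of progressively measurable processes in $L^p(\Om;L^2(0,T;\gamma(H,X)))$.

An \emph{elementary process} is one of the form
$\one_{[a,b)}\one_F\,h\otimes x$ with $0\le a<b\le T$, $F\in\F_a$, $h\in H$,
and $x\in X$. Its stochastic integral is $\one_F(W_bh-W_ah)x$. For $2$-smooth
$X$ we use two facts which belong to the construction of the integral (see
\cite{Ond,NVW}).
\begin{enumerate}
\item[(I1)] The elementary processes span a dense subspace of $L^p_\bF$ for
$0<p<\infty$.
\item[(I2)] The integral extends to a continuous linear map from $L^0_\bF$ to
$L^0(\Om;X)$. If two integrands agree on $[0,T]\times\Om_0$ for some
$\Om_0\in\F$, then their integrals agree almost surely on $\Om_0$.
\end{enumerate}

\subsection{Real-valued martingales}

The next result is classical. The explicit constant follows from the work of
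Davis \cite{Dav} and Carlen and Kr\'ee \cite{CK}. We include a direct proof
of it, using the old device of weighting by a power of the quadratic
variation (cf.\ \cite{GS}).

\begin{proposition}\label{prop:BDG}
For $0<p<\infty$ there is a constant $b_p$ such that every continuous
real-valued martingale $N$ with $N_0=0$ and bounded quadratic variation
$\lb N\rb_T$ satisfies $\|N^\star\|_p\le b_p\|\lb N\rb_T^{1/2}\|_p$. For
$p\ge2$ one can take $b_p=4\sqrt p$.
\end{proposition}

\begin{proof}
The first assertion is the Burkholder--Davis--Gundy inequality
\cite[Theorem IV.4.1]{RY}. It shows that $N^\star$ has moments of all orders.
Let $p\ge2$ and $\eps>0$, and put $a_t:=\eps+\lb N\rb_t$ and
$r_t:=N_t^2/a_t$. By It\^o's formula,
\[
 \E\bigl(|N_T|^{2p}a_T^{-p/2}\bigr)
 =\E\int_0^T r_t^{p-1}(4p-2-r_t)\,\tfrac p2a_t^{p/2-1}\ud a_t
 \le(4p)^p\,\E a_T^{p/2},
\]
because $r^{p-1}(4p-2-r)$ is at most $(4p)^p$ for $0\le r\le 4p$ and negative
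for $r>4p$. The Cauchy--Schwarz inequality now gives
$\E|N_T|^p\le(4p)^{p/2}\,\E a_T^{p/2}$. Let $\eps\downarrow0$ and apply
Doob's inequality $\|N^\star\|_p\le2\|N_T\|_p$.
\end{proof}

\section{A pathwise inequality}

The hypothesis of the following theorem holds whenever $x_j$ is the image of
$x_{j-1}+d_j$ under a contraction.

\begin{theorem}\label{thm:path}
Let $X$ be $(2,D)$-smooth, and let $x_0=0$, $x_1,\dots,x_n$ and
$d_1,\dots,d_n$ be vectors in $X$ such that
\[
 \|x_j\|\le\|x_{j-1}+d_j\|,\qquad j=1,\dots,n.
\]
Put $m_k:=\sum_{j=1}^k\lb d_j,J(x_{j-1})\rb$. Then
\[
 \max_{k\le n}\|x_k\|\le2\max_{k\le n}|m_k|
 +2D\Bigl(\sum_{j=1}^n\|d_j\|^2\Bigr)^{1/2}+\max_{j\le n}\|d_j\|.
\]
\end{theorem}

\begin{proof}
Fix $1\le k\le n$ and $\la>0$. Let $i$ be the largest index in
$\{1,\dots,k\}$ with $\|x_{i-1}\|\le\la$; it exists because $x_0=0$. Then
$\|x_i\|\le\la+\|d_i\|$. For $i<j\le k$ we have $\|x_{j-1}\|>\la$, so Lemma
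\ref{lem:smooth} gives
\[
 \|x_j\|-\|x_{j-1}\|\le m_j-m_{j-1}+\frac{D^2}{\la}\|d_j\|^2.
\]
Summing over these $j$, we obtain
\[
 \|x_k\|\le(m_k-m_i)+\|d_i\|+\la+\frac{D^2}{\la}\sum_{j=1}^n\|d_j\|^2.
\]
Bound the first two terms by $2\max_j|m_j|+\max_j\|d_j\|$, and then take the
infimum over $\la>0$.
\end{proof}

\section{The maximal inequality for stochastic convolutions}

Recall that bounded operators $(S(t,s))_{0\le s\le t\le T}$ form a
\emph{$C_0$-evolution family} if $S(t,t)=I$, $S(t,s)S(s,r)=S(t,r)$ for
$r\le s\le t$, and $(t,s)\mapsto S(t,s)x$ is continuous for every $x\in X$.

\subsection{The main theorem}

\begin{theorem}\label{thm:conv}
Let $X$ be $(2,D)$-smooth, let $S$ be a $C_0$-evolution family of
contractions on $X$, and let $W$ be an $H$-cylindrical Brownian motion. For
every $g\in L^0_\bF$ the process $u_t=\int_0^tS(t,s)g_s\ud W_s$ has a
continuous modification, and
\begin{equation}\label{eq:max}
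 \|u^\star\|_p\le C_{p,D}\|Q(g)\|_p,\qquad0<p<\infty,
\end{equation}
where $C_{p,D}$ depends only on $p$ and $D$. Moreover,
\begin{equation}\label{eq:sharp}
 \|u^\star\|_p\le2D\|Q(g)\|_p+8\sqrt p\,\|q(g)\|_p,\qquad2\le p<\infty.
\end{equation}
In particular, for $p\ge 2$ one can take
$C_{p,D}=2D+8\sqrt p\le(\sqrt2+8)D\sqrt p<10D\sqrt p$.
\end{theorem}

\begin{proof}
We choose a dense class of integrands for which $u$ is explicit, apply
Theorem \ref{thm:path} to these, and extend by continuity.

\smallskip
\emph{Step 1}. \ Let $\calE$ be the linear span of the processes
\begin{equation}\label{eq:E}
 g_s=\one_{[a,b)}(s)\one_F\,h\otimes S(s,a)x,
\end{equation}
where $0\le a<b\le T$, $F\in\F_a$, $h\in H$, and $x\in X$. For such a process
$s\mapsto S(t,s)g_s$ is elementary on $[0,t)$. Hence $u_t=0$ for $t\le a$ and
\begin{equation}\label{eq:explicit}
 u_t=\one_F(W_{t\wedge b}h-W_ah)S(t,a)x,\qquad t\ge a.
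\end{equation}
So $u$ has continuous paths for every $g\in\calE$.

The space $\calE$ is dense in $L^p_\bF$ for $0<p<\infty$. Indeed, given an
elementary process $\one_{[a,b)}\one_F\,h\otimes x$, divide $[a,b)$ into
intervals $[a_{i-1},a_i)$ and replace $x$ by $S(s,a_{i-1})x$ for
$s\in[a_{i-1},a_i)$. The new process lies in $\calE$. Since
$(t,s)\mapsto S(t,s)x$ is uniformly continuous, it converges uniformly to the
given one as the mesh tends to zero. Now use (I1).

\smallskip
\emph{Step 2}. \ Fix $g\in\calE$, written as a finite sum of processes
\eqref{eq:E}. Let $\pi=\{0=t_0<\dots<t_n=T\}$ be a partition containing all
the endpoints $a,b$ that occur, and denote its mesh by $|\pi|$. Put
\[
 \delta_j:=t_j-t_{j-1},\qquad G_j:=g_{t_{j-1}},\qquad
 d_j:=\int_{t_{j-1}}^{t_j}G_j\ud W_s.
\]
By \eqref{eq:explicit} and linearity,
\[
 u_{t_j}=S(t_j,t_{j-1})(u_{t_{j-1}}+d_j),
\]
so Theorem \ref{thm:path} applies to $x_j:=u_{t_j}$ at each point of $\Om$.
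The sums $m_k$ in that theorem are the values $N_{t_k}$ of the continuous
real-valued martingale
\[
 N_t:=\int_0^t\sum_{j=1}^n\one_{[t_{j-1},t_j)}(s)\,G_j^*J(u_{t_{j-1}})\ud W_s,
\]
whose integrand is a bounded adapted $H$-valued step process. We conclude
that
\begin{equation}\label{eq:Z}
 Z_\pi:=\max_{k\le n}\|u_{t_k}\|
 -2D\Bigl(\sum_{j=1}^n\|d_j\|^2\Bigr)^{1/2}-\max_{j\le n}\|d_j\|
 \le2N^\star.
\end{equation}
Also, since $\|J(\cdot)\|\le1$,
\begin{equation}\label{eq:q}
 \lb N\rb_T\le q_\pi^2:=\sum_{j=1}^n\delta_j\|G_j\|_{\calL(H,X)}^2.
\end{equation}

We now let $|\pi|\to0$. Given $\F_{t_{j-1}}$, the vector $d_j$ is centred
Gaussian, and
\[
 \E\bigl(\|d_j\|^2\,\big|\,\F_{t_{j-1}}\bigr)
 =\delta_j\|G_j\|_{\gamma(H,X)}^2,\qquad
 \E\|d_j\|^4\le K\delta_j^2,
\]
where $K$ depends only on $g$. By the orthogonality of martingale
differences,
\[
 \E\Bigl|\sum_{j=1}^n\bigl(\|d_j\|^2-\delta_j\|G_j\|_{\gamma(H,X)}^2\bigr)
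 \Bigr|^2\le\sum_{j=1}^n\E\|d_j\|^4\le KT|\pi|,
\]
and also $\E\max_j\|d_j\|^4\le KT|\pi|$. The process $g$ is bounded and has
piecewise continuous paths, so the Riemann sums
$\sum_j\delta_j\|G_j\|_{\gamma(H,X)}^2$ and $q_\pi^2$ converge boundedly to
$Q(g)^2$ and $q(g)^2$. As $u$ is continuous, it follows that
$Z_\pi\to u^\star-2DQ(g)$ in probability. By Fatou's lemma, \eqref{eq:Z},
\eqref{eq:q}, and Proposition \ref{prop:BDG},
\[
 \bigl\|(u^\star-2DQ(g))^+\bigr\|_p\le2b_p\|q(g)\|_p,\qquad0<p<\infty.
\]
Since $q(g)\le Q(g)$, the (quasi-)triangle inequality in $L^p(\Om)$ gives
\eqref{eq:max} and \eqref{eq:sharp} for $g\in\calE$.

\smallskip
\emph{Step 3}. \ Let $g\in L^p_\bF$ with $0<p<\infty$, and choose
$g^{(n)}\in\calE$ converging to $g$ in $L^p_\bF$. By Step 2, their
convolutions $u^{(n)}$ form a Cauchy sequence in $L^p(\Om;C([0,T];X))$. By
(I2), $u^{(n)}_t\to u_t$ in probability for each $t$. The limit is therefore
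a continuous modification of $u$, and both inequalities pass to the limit.

For $g\in L^0_\bF\setminus L^p_\bF$ the inequalities are trivial, and only
continuity remains to be shown. Define $g^{(k)}_t:=g_t$ if
$\int_0^t\|g_s\|_{\gamma(H,X)}^2\ud s\le k^2$, and $g^{(k)}_t:=0$ otherwise.
Then $g^{(k)}\in L^2_\bF$, so its convolution has a continuous modification.
By (I2), this is a modification of $u$ on the set $\{Q(g)\le k\}$. These sets
increase to a set of probability one, and the proof is complete.
\end{proof}

\subsection{Tail estimates and optimality}

The same argument gives a Gaussian tail bound whose variance does not involve
$D$.

\begin{corollary}[Gaussian tails]\label{cor:tail}
In the setting of Theorem \ref{thm:conv}, suppose that $Q(g)\le M$ and
$q(g)\le\sigma$ almost surely, where $M,\sigma>0$ are constants. Then
\[
 \P(u^\star>2DM+r)\le2\exp\Bigl(-\frac{r^2}{8\sigma^2}\Bigr),\qquad r>0.
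\]
\end{corollary}

\begin{proof}
Let $\tau>\sigma$. Every continuous martingale $N$ with $N_0=0$ satisfies
$\P(N^\star\ge\rho,\ \lb N\rb_T\le\tau^2)\le2e^{-\rho^2/(2\tau^2)}$ for
$\rho>0$ (see \cite[Exercise IV.3.16]{RY}). For integrands in $\calE$,
\eqref{eq:Z} and \eqref{eq:q} therefore give
$\P(Z_\pi>r,\ q_\pi<\tau)\le2e^{-r^2/(8\tau^2)}$. This event is defined by
strict inequalities, so the bound is preserved under the limits in
probability taken in Steps 2 and 3. Thus
\[
 \P\bigl(u^\star-2DQ(g)>r,\ q(g)<\tau\bigr)\le2e^{-r^2/(8\tau^2)}
\]
for all $g\in L^2_\bF$. Now let $\tau\downarrow\sigma$.
\end{proof}

\begin{remark}
For $p\ge2$ the order $D+\sqrt p$ cannot be improved, even when $S\equiv I$
and $H=\R$. Taking $X=\R$ and $g\equiv1$ shows that $C_{p,D}\ge c\sqrt p$
with an absolute constant $c>0$. Next let $n:=\lfloor D^2\rfloor+1$ and
$X:=L^n(\{-1,1\}^n)$, with the uniform probability measure. This space is
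$(2,\sqrt{n-1})$-smooth by \cite[Proposition 2.1]{Pin}, hence $(2,D)$-smooth.
Take $T=n$, and let $g_s$ be the $j$-th coordinate function for
$s\in[j-1,j)$. Then $Q(g)=\sqrt n$. Evaluating $u_T$ at the point whose
coordinates are the signs of the increments $W_j-W_{j-1}$ gives
$\|u_T\|\ge\frac12\sum_{j=1}^n|W_j-W_{j-1}|$. Hence
$C_{p,D}\ge\sqrt{n/(2\pi)}\ge D/\sqrt{2\pi}$.
\end{remark}

\end{document}
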